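\documentclass[12pt,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\D}{\mathrm{d}}
\newcommand{\xb}{\bar{x}}

\begin{document}

\title{Quark helicity and the confinement scale in the holographic pion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the pion in light-front holography without specifying the longitudinal potential. For a momentum-independent helicity wavefunction, we prove that the decay constant and charge radius require $\kappa\ge423\pm4$~MeV, and that the peaked wavefunction found by Forshaw and Sandapen is the only one that saturates this bound. We also prove that the electromagnetic form factor bounds $\kappa$ from above, at $463^{+25}$~MeV, whereas the chiral anomaly and the Brodsky-Lepage limit together require $\kappa=\sqrt2\pi f_\pi=578$~MeV. No longitudinal potential can remove this conflict. We then remove it by including the valence state with aligned quark helicities. The resulting model is solvable, uses current quark masses, and obeys the Gell-Mann-Oakes-Renner relation and both chiral-limit constraints. It predicts $r_\pi^2=15/(8\pi^2f_\pi^2)$, i.e.\ $r_\pi=0.661\pm0.009$~fm, against a measured $0.659\pm0.004$~fm. Its confinement scale lies within $2\%$ of the value given by the pseudoscalar Regge trajectories.
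\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

A model of the pion has more to answer for than a model of any other meson. As a bound state, the pion should be confined by the same force as its excitations. As a pseudo-Goldstone boson, it should obey the Gell-Mann-Oakes-Renner (GMOR) relation \cite{GMOR}, $M_\pi^2\propto m_q$. In addition, QCD fixes both ends of its transition form factor (TFF) in the chiral limit:
\begin{equation}
R_{\rm ABJ}\equiv2\sqrt2\,\pi^2f_\pi F_{\pi\gamma}(0)=1\;,\qquad
R_{\rm BL}\equiv\lim_{Q^2\to\infty}\frac{Q^2F_{\pi\gamma}(Q^2)}{\sqrt2f_\pi}=1\;.
\label{RR}
\end{equation}
These are the Adler-Bell-Jackiw (ABJ) anomaly \cite{ABJ} and the Brodsky-Lepage (BL) limit \cite{LB}.

In light-front holography \cite{Review}, confinement is governed by a single scale, $\kappa$. The pseudoscalar Regge trajectories give $\kappa=590$~MeV and the vector ones give $540$~MeV \cite{Review}, while an average over light mesons and baryons gives $523\pm24$~MeV \cite{Universal}. The GMOR relation can be accommodated by adding longitudinal dynamics \cite{CH,dTB,LV,WM,AKMS,Lan}, usually with the 't~Hooft (tH) \cite{tH} or Li-Vary (LV) \cite{LMZV,LV} potential.

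Forshaw and Sandapen \cite{FS} showed that such models can reproduce the pion mass, decay constant and charge radius simultaneously.\footnote{We use the same inputs: $M_\pi=139.57$~MeV, $f_\pi=130.2\pm1.7$~MeV and $r_\pi=0.659\pm0.004$~fm \cite{PDG}.} They fit three parameters to these three numbers for each of six potentials. Every fit returns $\kappa=423$~MeV and a longitudinal wavefunction that is strongly peaked at $x=1/2$. This $\kappa$ is far below the Regge values, and in the chiral limit the models give $R_{\rm ABJ}$ between $1.74$ and $2.46$. Refs.~\cite{AKMS,Lan} keep $\kappa=523$~MeV instead, but the decay constant is then too large. It is natural to ask whether some other longitudinal potential would do better.

Two earlier ideas will matter for us. First, Refs.~\cite{ACS,AMS} showed that a momentum-dependent helicity wavefunction improves the holographic pion. With $\kappa=523$~MeV and $330$~MeV quarks, Ref.~\cite{AMS} obtains $f_\pi=135\pm6$~MeV and $r_\pi=0.684\pm0.035$~fm, although the pion mass is not computed and the ABJ relation is applied as an external formula.\footnote{Aligned helicities are also included in the fit of Ref.~\cite{GLSV}. A recent holographic description of the form factor using a tower of Fock states \cite{dTBD} takes $r_\pi$ as an input.} Second, the anomaly can be used to constrain the wavefunction \cite{BHL,MR,CJ}. In particular, a Gaussian with the asymptotic distribution amplitude satisfies it if its probability is $1/2$ \cite{MR,BCdT}, the remainder being ascribed to higher Fock states.

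In this paper we first treat all longitudinal potentials at once. We derive sharp bounds on $\kappa$, which explain the fits of Ref.~\cite{FS} and show that no potential cures their difficulties. We then ascribe the missing half of the probability to aligned valence helicities. This determines the whole wavefunction in terms of $f_\pi$, so that the radius and the Regge slope become predictions.

\section{Transverse and longitudinal dynamics}
\label{Sec:Setup}

Let $x$ be the momentum fraction of the quark and $\mathbf b=(b_\perp,\varphi)$ the transverse separation of the pair. We abbreviate
\begin{equation}
\xb=1-x\;,\qquad w=x\xb\;,\qquad u=\frac{\xb}{x}\;,\qquad \zeta=\sqrt w\,b_\perp\;,\qquad z=\frac{Q^2}{4\kappa^2}\;.
\end{equation}
The lowest mode of the holographic Schr\"odinger equation is massless and Gaussian in $\zeta$ \cite{Review}. If the potential is a sum of transverse and longitudinal parts, the pion wavefunction is therefore
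\begin{equation}
\Psi(x,\mathbf b)=\frac{\kappa}{\sqrt\pi}\sqrt w\,\chi(x)\,e^{-\kappa^2\zeta^2/2}\;,\qquad\int_0^1\D x\,\chi^2=1\;,
\label{wf}
\end{equation}
where
\begin{equation}
\left[\frac{m_q^2}{w}+V_\parallel\right]\chi=M_\pi^2\,\chi\;.
\label{long}
\end{equation}
In Ref.~\cite{FS}, Eq.~\eqref{wf} multiplies the constant helicity wavefunction $h\,\delta_{h,-\bar h}/\sqrt2$. The operator $V_\parallel$ is taken to be $w^{n/2}Vw^{-n/2}$, where $V$ is the tH or LV operator and $n=0,1,2$ (Models A, B, C). The eigenvalue does not depend on $n$.

The decay constant, the electromagnetic form factor (FF) and the radius are \cite{FS}
\begin{align}
f_\pi&=\frac{\kappa}{\pi}\int_0^1\D x\,\sqrt{6w}\,\chi\;,\label{fpi}\\
F_\pi(Q^2)&=\int_0^1\D x\,\chi^2\,e^{-zu}\;,\label{FF}\\
r_\pi^2&=\frac{3}{2\kappa^2}\int_0^1\D x\,u\,\chi^2\;,\label{rpi}
\end{align}
and the TFF in the chiral limit is
\begin{equation}
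Q^2F_{\pi\gamma}(Q^2)=\frac{2\kappa}{\sqrt3\,\pi}\int_0^1\D x\,\frac{\chi}{\sqrt u}\left(1-e^{-2zu}\right).
\label{TFF}
\end{equation}

\section{An arbitrary longitudinal potential}
\label{Sec:Bounds}

In this section we assume only that $\chi$ is real and normalized, that the integrals above converge absolutely, and that $\chi(x)=\chi(\xb)$, as required by $G$-parity. The operator $V_\parallel$ need not be local or hermitian. Under $x\leftrightarrow\xb$ we have $u\to1/u$, and this is what drives the results.

We begin with $f_\pi$ and $r_\pi$. Since $1/w=2+u+1/u$, Eq.~\eqref{rpi} gives
\begin{equation}
\int_0^1\D x\,\frac{\chi^2}{w}=2+\frac43\kappa^2r_\pi^2\;.
\end{equation}
Let $I=\int\D x\,\sqrt w\,\chi=\pi f_\pi/(\sqrt6\,\kappa)$. Expanding the square and using $\int\D x\,w^2=1/30$, we obtain the identity
\begin{equation}
\int_0^1\frac{\D x}{w}\left(\chi-30\,I\,w^{3/2}\right)^2=2+\frac43\kappa^2r_\pi^2-\frac{5\pi^2f_\pi^2}{\kappa^2}\equiv D(\kappa)\;.
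\label{identity}
\end{equation}
The left-hand side is non-negative and $D$ increases with $\kappa$. Hence, for every longitudinal potential,
\begin{equation}
\kappa^2\ge\kappa_-^2\equiv\frac{3}{4r_\pi^2}\left(\sqrt{1+\frac{20}{3}\pi^2f_\pi^2r_\pi^2}-1\right),\qquad\kappa_-=423.4\pm3.6~\text{MeV}\;.
\label{lower}
\end{equation}
Equality holds if and only if
\begin{equation}
\chi=\chi_*\equiv\sqrt{140}\;w^{3/2}\;.
\end{equation}
This wavefunction has $(\pi f_\pi r_\pi)^2=28/15=1.867$, and the measured value is $1.866\pm0.054$. The bound is therefore attained for the physical pion. Both $\kappa_-$ and $\chi_*$ are what Ref.~\cite{FS} finds, so those fits sit at the extreme point of the space of all longitudinal dynamics.

Eq.~\eqref{identity} also controls how far $\chi$ can stray from $\chi_*$. We have $1/w\ge4$, and the squared $L^2$ distance from $\chi$ to any multiple of $\chi_*$ is at least $1-(\int\chi\chi_*)^2$. Therefore
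\begin{equation}
1-\left(\int_0^1\D x\,\chi\,\chi_*\right)^2\le\frac{D(\kappa)}{4}\;.
\label{stability}
\end{equation}
At the central values of $f_\pi$ and $r_\pi$, $D(\kappa_-+1~\text{MeV})=0.034$. Any potential whose fit returns $\kappa$ within $1$~MeV of $\kappa_-$ thus has a ground state whose overlap with $\chi_*$ exceeds $0.995$. Conversely, $D$ is quadratic in the departure from $\chi_*$, so potentials with similar ground states return almost identical values of $\kappa$. This is the degeneracy seen in Ref.~\cite{FS}, and it is not special to the tH and LV potentials.

Next we bound $\kappa$ from above. Symmetrizing Eq.~\eqref{FF} gives
\begin{equation}
F_\pi(Q^2)=\int_0^1\D x\,\chi^2\;\frac{e^{-zu}+e^{-z/u}}{2}\;.
\end{equation}
Put $u=e^t$ and $g(t)=e^{-u}+e^{-1/u}$. The function $g$ is even, and
\begin{equation}
g'(t)=e^{\,t-e^t}\left(e^{2(\sinh t-t)}-1\right)\ge0\qquad\text{for }t\ge0\;,
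\end{equation}
so $g(t)\ge g(0)=2/e$. For $z\ge1$, convexity of the $z$th power gives $(e^{-zu}+e^{-z/u})/2\ge(g/2)^z\ge e^{-z}$. Since $F_\pi$ decreases with $z$, we conclude that
\begin{equation}
F_\pi(Q^2)\ge\begin{cases}1/e\;,&Q^2\le4\kappa^2\;,\\ e^{-Q^2/4\kappa^2}\;,&Q^2\ge4\kappa^2\;.\end{cases}
\label{FFbound}
\end{equation}
The second line cannot be improved, because it is approached as $\chi^2\to\delta(x-1/2)$. Any measurement with $F_\pi<1/e$ must lie in the second range, and so implies
\begin{equation}
\kappa^2\le\frac{Q^2}{4\ln[1/F_\pi(Q^2)]}\;.
\label{upper}
\end{equation}
The value $F_\pi(1~\text{GeV}^2)=0.312^{+0.038}_{-0.025}$ \cite{Huber} gives $\kappa\le463$~MeV, or $488$~MeV at the top of the error bar. The bound remains true if a positive contribution, such as hard gluon exchange, is added to Eq.~\eqref{FF}.

The FF as a whole fixes $\kappa$ exactly. Using $1+u=1/x$ in Eq.~\eqref{FF}, we have
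\begin{equation}
\int_0^\infty\D z\,\frac{z^{j-1}e^{-z}}{(j-1)!}\,F_\pi(4\kappa^2z)=\int_0^1\D x\,x^j\chi^2\;,\qquad j=1,2,\dots
\label{moments}
\end{equation}
For $j=1$, the symmetry of $\chi$ gives the sum rule
\begin{equation}
S(\kappa)\equiv\int_0^\infty\D z\,e^{-z}F_\pi(4\kappa^2z)=\frac12\;.
\label{sumrule}
\end{equation}
For a given FF, $S$ is strictly decreasing, so there is at most one solution for $\kappa$. The higher moments in Eq.~\eqref{moments} then determine $\chi^2$.

Suppose that $F_\pi\le1/(1+Q^2/\Lambda^2)$. Then $S\le ae^aE_1(a)$, where $a=\Lambda^2/4\kappa^2$ and $E_1$ is the exponential integral. The right-hand side increases with $a$ and equals $1/2$ at $a=0.610$, so
\begin{equation}
\kappa\le0.640\,\Lambda\;.
\end{equation}
Within errors, none of the data in Ref.~\cite{Huber} lies above the $\rho$ pole, $\Lambda=775$~MeV, which gives $\kappa\le496$~MeV. The monopole with the measured radius gives $470$~MeV.

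Finally we turn to the TFF. The two limits of Eq.~\eqref{TFF} involve $\int\chi/\sqrt u$ and $\int\chi\sqrt u$, which are equal by symmetry. Hence $\lim_{Q^2\to\infty}Q^2F_{\pi\gamma}=2\kappa^2F_{\pi\gamma}(0)$ for every $\chi$, i.e.
\begin{equation}
\frac{R_{\rm ABJ}}{R_{\rm BL}}=\frac{2\pi^2f_\pi^2}{\kappa^2}\;.
\label{ratio}
\end{equation}
The two conditions in Eq.~\eqref{RR} can therefore hold together only if
\begin{equation}
\kappa=\sqrt2\,\pi f_\pi=578\pm8~\text{MeV}\;.
\label{kappa}
\end{equation}
This relation is known for the asymptotic Gaussian \cite{MR,BCdT}, and we now see that it is independent of the longitudinal dynamics.

Eq.~\eqref{kappa} conflicts with Eq.~\eqref{upper}. For $\kappa=578$~MeV, Eq.~\eqref{FFbound} also demands $F_\pi(1.6~\text{GeV}^2)\ge0.30$, which is $3.6$ and $2.6$ standard deviations above the two measurements in Table~\ref{tab:FF}. Strictly, $f_\pi$ in Eq.~\eqref{kappa} is the chiral-limit value. However, $\kappa\le488$~MeV would require it to be below $110$~MeV, whereas the chiral correction to $f_\pi$ is only about $6\%$ \cite{GL}.

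We conclude that, with a constant helicity wavefunction, no longitudinal potential reconciles the FF data with Eq.~\eqref{RR}, or with the pseudoscalar Regge slope. Even $\kappa=523$~MeV requires the FF to rise above the $\rho$ pole.

\section{Aligned helicities}
\label{Sec:Aligned}

The valence sector of the pion has one further component, in which the helicities are aligned and compensated by one unit of orbital angular momentum. We place each component in the nodeless holographic mode with the appropriate $L$. Up to constant phases,
\begin{equation}
\Psi_{h\bar h}=\frac{\kappa}{\sqrt{2\pi}}\sqrt w\,e^{-\kappa^2\zeta^2/2}\left[\sqrt{P_0}\,\chi_0\,h\,\delta_{h,-\bar h}+\sqrt{P_1}\,\chi_1\,\kappa\zeta\,e^{-ih\varphi}\,\delta_{h,\bar h}\right],
\label{wf2}
\end{equation}
where $P_0+P_1=1$. For now, $\chi_0$ and $\chi_1$ are any normalized symmetric functions that give a finite radius.

The aligned component vanishes at $\mathbf b=0$, so it does not contribute to $f_\pi$. It also drops out of the TFF in the chiral limit (see Appendix~\ref{App:chiral}). Eqs.~\eqref{fpi} and \eqref{TFF} therefore hold with $\chi\to\sqrt{P_0}\,\chi_0$, and Eqs.~\eqref{ratio} and \eqref{kappa} are unchanged. The FF does change, and we show in Appendix~\ref{App:FF} that
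\begin{align}
F_\pi(Q^2)&=\int_0^1\D x\left[P_0\,\chi_0^2+P_1\,\chi_1^2\,(1-zu)\right]e^{-zu}\;,\label{FF2}\\
r_\pi^2&=\frac{3}{2\kappa^2}\int_0^1\D x\,u\left[P_0\,\chi_0^2+2P_1\,\chi_1^2\right].\label{rpi2}
\end{align}
The aligned state is wider, and this is how it evades the upper bounds on $\kappa$.

We can bracket $P_1$ without knowing $\chi_0$ or $\chi_1$. Since $\sqrt{6w}$ is normalized, the Cauchy-Schwarz inequality gives $f_\pi\le\kappa\sqrt{P_0}/\pi$. With Eq.~\eqref{kappa} this is $P_0\ge1/2$, and equality holds only for $\chi_0=\sqrt{6w}$. In the other direction, $\int\D z\,e^{-z}(1-zu)e^{-zu}=x-w$, so Eq.~\eqref{sumrule} becomes
\begin{equation}
S(\kappa)=\frac12-P_1\int_0^1\D x\,w\,\chi_1^2\;\ge\;\frac12-\frac{P_1}{4}\;.
\end{equation}
Any wavefunction of the form \eqref{wf2} that obeys Eq.~\eqref{RR} therefore has
\begin{equation}
2-4S(\sqrt2\pi f_\pi)\le P_1\le\frac12\;.
\label{P1}
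\end{equation}
If the FF lies below the $\rho$ pole, then $S(\sqrt2\pi f_\pi)\le0.441$ and $P_1\ge0.23$. A large aligned component is thus unavoidable in this class of wavefunctions.

\section{A solvable model}
\label{Sec:Model}

For $V_\parallel$ we take the LV operator, $V=-\sigma^2\partial_x w\,\partial_x$, with the similarity transformation described in Section~\ref{Sec:Setup}. The ground state of Eq.~\eqref{long} is \cite{LV,FS}
\begin{equation}
\chi\propto w^{\beta+n/2}\;,\qquad\beta=\frac{m_q}{\sigma}\;,\qquad M_\pi^2=2\sigma m_q+4m_q^2\;.
\label{mass}
\end{equation}
In the chiral limit, Eqs.~\eqref{fpi} and \eqref{TFF} give $R_{\rm BL}=2(n+2)/[3(n+1)]$, whatever the value of $P_0$. The BL limit therefore selects $n=1$.

We make one change to this model. We replace the constant helicity wavefunction by the structure generated by a $\gamma_5$ vertex or a Melosh rotation, as in Refs.~\cite{ACS,AMS}, with a constant mass $\mu$ that is left to be determined. In momentum space, with $\mathbf k=(k,\theta)$,
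\begin{equation}
\Psi_{h\bar h}(x,\mathbf k)\propto\left[\mu\,h\,\delta_{h,-\bar h}-k\,e^{-ih\theta}\,\delta_{h,\bar h}\right]w^\beta\exp\left(-\frac{k^2}{2\kappa^2w}\right).
\label{model}
\end{equation}
As in those references, the helicity factor is an ansatz and does not enter the eigenvalue equation, so $M_\pi$ is still given by Eq.~\eqref{mass}.

We use a current quark mass, $m_q=3.5$~MeV. The pion mass then gives $\sigma=2.78$~GeV and $\beta=1.3\times10^{-3}$. As noted in Ref.~\cite{WM}, such values push longitudinal excitations far above the Regge trajectories. The GMOR term, $2\sigma m_q$, supplies $99.7\%$ of $M_\pi^2$, compared with $25$--$50\%$ in the LV fits of Ref.~\cite{FS}. Corrections of order $\beta$ to $f_\pi$ and $r_\pi$ are below $0.1\%$ (see Appendix~\ref{App:chiral}), so we set $\beta=0$ in what follows.

Fourier transforming Eq.~\eqref{model} gives Eq.~\eqref{wf2} with
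\begin{equation}
\chi_0=\sqrt{6w}\;,\qquad\chi_1=\sqrt{30}\,w\;,\qquad\frac{P_1}{P_0}=\frac{\kappa^2}{5\mu^2}\;.
\label{chis}
\end{equation}
Since $\int u\chi_0^2=2$ and $\int u\chi_1^2=3/2$, the observables are
\begin{equation}
f_\pi=\frac{\kappa}{\pi}\sqrt{P_0}\;,\qquad r_\pi^2=\frac{3(3-P_0)}{2\kappa^2}\;,\qquad R_{\rm BL}=1\;,\qquad R_{\rm ABJ}=2P_0\;.
\label{obs}
\end{equation}
The anomaly now fixes $P_0=P_1=1/2$, which saturates the upper bound in Eq.~\eqref{P1}. No free parameter remains once $f_\pi$ is given. We find $\kappa=578\pm8$~MeV and $\mu=\kappa/\sqrt5=259\pm3$~MeV, which is a typical constituent mass. For the radius we predict
\begin{equation}
r_\pi^2=\frac{15}{8\pi^2f_\pi^2}\;,\qquad\text{i.e.}\qquad r_\pi=0.661\pm0.009~\text{fm}\;,
\label{main}
\end{equation}
where the error is that of $f_\pi$. The measured value is $0.659\pm0.004$~fm. Eq.~\eqref{main} is $5/4$ times the classic quark-loop result \cite{Tarrach}, which gives $0.59$~fm.

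The argument can be reversed, so that nothing is assumed about the anomaly. Eq.~\eqref{obs} implies $P_0(3-P_0)=\frac23(\pi f_\pi r_\pi)^2$. Fitting $\kappa$ and $\mu$ to the measured $f_\pi$ and $r_\pi$ then gives
\begin{equation}
P_0=0.497\pm0.018\;,\qquad R_{\rm ABJ}=0.99\pm0.04\;,\qquad\kappa=580\pm5~\text{MeV}\;.
\end{equation}
The same two data that gave $\kappa=423$~MeV in Ref.~\cite{FS} now reproduce the anomaly and, to $2\%$, the pseudoscalar Regge value of $\kappa$. Alternatively, taking $\kappa=590$~MeV and $P_0=1/2$ predicts $f_\pi=133$~MeV and $r_\pi=0.648$~fm. Table~\ref{tab:compare} compares these results with earlier work.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Ref.~\cite{FS} & Ref.~\cite{AMS} & This work & Data or QCD\\ \hline
$\kappa$/MeV & $423$ & $523$ (input) & $578\pm8$ & $590$ (pseudoscalars)\\ \hline
$m_q$/MeV & $47$--$60$ & $330$ (input) & $3.5$ (input) & $\approx3.5$\\ \hline
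$M_\pi$/MeV & fitted & -- & fitted & $139.57$\\ \hline
$f_\pi$/MeV & fitted & $135\pm6$ & input & $130.2\pm1.7$\\ \hline
$r_\pi$/fm & fitted & $0.684\pm0.035$ & $0.661\pm0.009$ & $0.659\pm0.004$\\ \hline
$R_{\rm ABJ}$ & $1.74$--$2.46$ & -- & $1$ (imposed) & $1$\\ \hline
$R_{\rm BL}$ & $0.89$--$1.33$ & -- & $1$ (imposed) & $1$\\ \hline
\end{tabular}
\caption{Comparison with the closest earlier models. The last two rows refer to the chiral limit. For Ref.~\cite{AMS} we quote the preferred case of maximal dynamical spin effects.}
\label{tab:compare}
\end{table}

The FF is also a prediction. With $z=Q^2/(8\pi^2f_\pi^2)$, Appendix~\ref{App:FF} gives
\begin{align}
F_\pi(Q^2)={}&1-\frac52z+4z^2+7z^3+\frac{15}{8}z^4+\frac18z^5\nonumber\\
&+\frac{z^2}{8}\left(12-76z-70z^2-16z^3-z^4\right)e^zE_1(z)\;.
\label{FFclosed}
\end{align}
Table~\ref{tab:FF} compares this with all eight points of Ref.~\cite{Huber}, and with the FF that follows from $\chi_*$ and $\kappa_-$, which represents the fits of Ref.~\cite{FS}. For the five points with $Q^2\le1~\text{GeV}^2$, the sum of squared pulls falls from $11$ to $3$. At higher $Q^2$ the deficit is reduced by $40$--$50\%$ but it does not disappear. Neither calculation includes hard gluon exchange.

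\begin{table}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$Q^2/\text{GeV}^2$ & Data & $\chi_*$, $\kappa_-$ & Eq.~\eqref{FFclosed}\\ \hline
0.35 & $0.632\pm0.023$ & 0.582 & 0.609\\ \hline
0.60 & $0.433^{+0.138}_{-0.040}$ & 0.428 & 0.463\\ \hline
0.70 & $0.473^{+0.044}_{-0.041}$ & 0.382 & 0.419\\ \hline
0.75 & $0.341^{+0.081}_{-0.038}$ & 0.362 & 0.400\\ \hline
1.00 & $0.312^{+0.038}_{-0.025}$ & 0.280 & 0.320\\ \hline
1.60 & $0.233^{+0.019}_{-0.017}$ & 0.165 & 0.202\\ \hline
1.60 & $0.243^{+0.022}_{-0.014}$ & 0.165 & 0.202\\ \hline
2.45 & $0.167^{+0.016}_{-0.012}$ & 0.089 & 0.119\\ \hline
\end{tabular}
\caption{The electromagnetic form factor. The data are from Table I of Ref.~\cite{Huber}, with experimental and model errors added in quadrature.}
\label{tab:FF}
\end{table}

The TFF follows from Eq.~\eqref{TFF}:
\begin{equation}
F_{\pi\gamma}(Q^2)=\frac{1-y\,e^yE_1(y)}{2\sqrt2\,\pi^2f_\pi}\;,\qquad y=\frac{Q^2}{4\pi^2f_\pi^2}\;.
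\end{equation}
This is the function already found in Refs.~\cite{MR,BCdT} for a probability of $1/2$. It is exact at both ends, but at $y=1$ it lies $15\%$ below the $\rho$ pole. We claim no improvement over Ref.~\cite{FS} for the TFF at intermediate $Q^2$.

Three further limitations should be kept in mind. First, Eq.~\eqref{main} relies on the helicity factor in Eq.~\eqref{model} being independent of $x$. At the same $P_1$, choosing $\chi_1\propto w^{1/2}$ or $w^{3/2}$ would give $r_\pi=0.72$ or $0.64$~fm. Second, the model has no pion loops, so agreement to better than several per cent should not be over-interpreted. Third, our $\kappa$ matches the pion's own Regge family but lies $11\%$ above the average over all light hadrons.

\section{Conclusions}

We have derived bounds on the holographic pion that hold for every longitudinal potential. With a constant helicity wavefunction, the data confine $\kappa$ to lie between $423\pm4$~MeV and $463^{+25}$~MeV. The fits of Ref.~\cite{FS} saturate the lower bound, which accounts for their common peaked wavefunction. The anomaly and the BL limit require $578$~MeV, outside this window.

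Aligned quark helicities resolve the conflict. In a solvable model with current quark masses, the anomaly makes the two helicity components equally probable. The decay constant alone then gives the measured charge radius, the FF up to $1~\text{GeV}^2$ and the pseudoscalar Regge slope. The distribution amplitude is the asymptotic one, so neither a small $\kappa$ nor a strongly peaked wavefunction is required by the pion data.

\appendix

\section{Derivation of the electromagnetic form factor}
\label{App:FF}

The Drell-Yan-West formula is \cite{Review}
\begin{equation}
F_\pi(Q^2)=\sum_{h,\bar h}\int\D x\,\D^2\mathbf b\;e^{i\xb\,\mathbf q\cdot\mathbf b}\,|\Psi_{h\bar h}|^2\;.
\end{equation}
We change variables to $\boldsymbol\zeta=\sqrt w\,\mathbf b$, so that the phase is $\mathbf p\cdot\boldsymbol\zeta$ with $p^2=uQ^2$. The Gaussian integral and its derivative with respect to $\kappa^2$ give
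\begin{equation}
\frac{\kappa^2}{\pi}\int\D^2\boldsymbol\zeta\;e^{i\mathbf p\cdot\boldsymbol\zeta-\kappa^2\zeta^2}\,\{1,\;\kappa^2\zeta^2\}=\{1,\;1-zu\}\,e^{-zu}\;.
\end{equation}
This proves Eq.~\eqref{FF2}, and $r_\pi^2=-6F_\pi'(0)$ gives Eq.~\eqref{rpi2}.

The Fourier transform of $w^\beta e^{-k^2/2\kappa^2w}$ is proportional to $w^{\beta+1}e^{-\kappa^2\zeta^2/2}$. Up to a constant phase, the factor $ke^{-ih\theta}$ in Eq.~\eqref{model} becomes $\kappa^2wb_\perp e^{-ih\varphi}$. Comparing with Eq.~\eqref{wf2},
\begin{equation}
\chi_0\propto w^{\beta+1/2}\;,\qquad\sqrt{P_1}\,\chi_1=\frac{\kappa\sqrt w}{\mu}\sqrt{P_0}\,\chi_0\;.
\label{chi1}
\end{equation}
At $\beta=0$ we have $\int w\chi_0^2=1/5$, and Eq.~\eqref{chis} follows.

To evaluate Eq.~\eqref{FF2}, we use $zu\,e^{-zu}=w\,\partial_xe^{-zu}$ and integrate by parts. For $P_0=P_1=1/2$,
\begin{align}
F_\pi&=\int_0^1\D x\left[3w+15w^2+15\,\partial_xw^3\right]e^{-zu}\nonumber\\
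&=\int_0^1\D x\left[3x+57x^2-210x^3+240x^4-90x^5\right]e^{-zu}\;.
\end{align}
Now $\int_0^1\D x\,x^je^{-zu}=\mathcal E_{j+2}$, where
\begin{equation}
\mathcal E_j=\int_0^\infty\frac{\D u\;e^{-zu}}{(1+u)^j}\;,\qquad\mathcal E_1=e^zE_1(z)\;,\qquad\mathcal E_{j+1}=\frac{1-z\,\mathcal E_j}{j}\;.
\end{equation}
Hence $F_\pi=3\mathcal E_3+57\mathcal E_4-210\mathcal E_5+240\mathcal E_6-90\mathcal E_7$, and the recursion gives Eq.~\eqref{FFclosed}. In the same notation, the third column of Table~\ref{tab:FF} is $140(\mathcal E_5-3\mathcal E_6+3\mathcal E_7-\mathcal E_8)$ at $z=Q^2/4\kappa_-^2$.

\section{Chiral limit behaviour}
\label{App:chiral}

For nonzero $\beta$, we use Eq.~\eqref{chi1} and the fact that the mean of $u$ in a density proportional to $w^p$ is $1+1/p$. This gives
\begin{equation}
\frac{P_1}{P_0}=\frac{\kappa^2}{\mu^2}\,\frac{1+\beta}{5+4\beta}\;,\qquad
r_\pi^2=\frac{3}{2\kappa^2}\left[P_0\,\frac{2+2\beta}{1+2\beta}+P_1\,\frac{3+2\beta}{1+\beta}\right].
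\end{equation}
At fixed $\kappa$ and $P_0=1/2$, the radius changes by a factor $1-0.3\beta+\mathcal O(\beta^2)$. The decay constant changes only at order $\beta^2$, because it is maximal at $\chi_0=\sqrt{6w}$.

The TFF is the overlap of the pion with the wavefunction of the real photon \cite{FS}. For a photon of positive helicity, the perturbative wavefunction is proportional to\footnote{The factor $m_q$ in the second term, which is required on dimensional grounds, is absent from the expression printed in Ref.~\cite{FS}. That term plays no role there.}
\begin{equation}
ie^{i\varphi}\left(x\,\delta_{h+}\delta_{\bar h-}-\xb\,\delta_{h-}\delta_{\bar h+}\right)m_qK_1(m_qb_\perp)+\delta_{h+}\delta_{\bar h+}\,m_qK_0(m_qb_\perp)\;.
\end{equation}
The plus component of the current conserves helicity, so the aligned component of the pion overlaps only with the second term. As $m_q\to0$, $m_qK_1\to1/b_\perp$ while $m_qK_0\to0$. The aligned component therefore decouples, as claimed in Section~\ref{Sec:Aligned}.

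The decoupling is slow. For Eq.~\eqref{model}, the factor $m_qb_\perp K_1(m_qb_\perp)$ in the TFF of Ref.~\cite{FS} acquires an extra term of magnitude $(m_q/\mu)\,\kappa^2wb_\perp^2K_0(m_qb_\perp)$. We take $Q^2\to0$, put $t=\kappa^2\zeta^2/2$ and expand $K_0$ for small argument. To leading order in $m_q$, the relative correction is
\begin{align}
\frac{|\delta F_{\pi\gamma}(0)|}{F_{\pi\gamma}(0)}&=\frac{m_q}{\mu}\int_0^1\D x\;2\xb\int_0^\infty\D t\;t\,e^{-t}\left[\ln\frac{2\kappa^2w}{m_q^2\,t}-2\gamma_E\right]\nonumber\\
&=\frac{m_q}{\mu}\left[\ln\frac{2\kappa^2}{m_q^2}-3-\gamma_E\right],
\end{align}
where $\gamma_E$ is Euler's constant. This is $0.10$ for $m_q=3.5$~MeV. The large logarithm arises because the perturbative photon extends out to $b_\perp\sim1/m_q$, where it cannot be trusted. We therefore impose the anomaly in the chiral limit, where it is a theorem, and make no independent prediction for the two-photon width at the physical quark mass. The models of Ref.~\cite{FS} behave in the opposite way: they violate the ABJ relation in the chiral limit and approach it through their quark-mass corrections. The bounds in Eqs.~\eqref{lower} and \eqref{upper}, and the fit that gives $P_0=0.497\pm0.018$, do not involve the photon wavefunction.

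\end{document}
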